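\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\D}{\Delta}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\n}{\nabla}

\begin{document}
\title{Optimal Schauder estimates for nonlocal equations in divergence form}
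\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the interior regularity of weak solutions to symmetric nonlocal equations of order $2s\in(0,2)$ in terms of the regularity of the coefficients. Coefficients of class $C^\g$, for any $\g>0$, give solutions of H\"older--Zygmund order $\min(1,2s)+\g$, except for $2s=1$, where exactly one logarithm is lost. The kernels may be singular signed measures, and their regularity is required only in a weak topology. For general moduli of the coefficients and of the solution, we give a necessary and sufficient condition for the Schauder estimate. It yields the exact Dini-type condition for $C^1$ regularity for every $s$. We also characterize the individual kernels for which the full gain of $2s$ derivatives takes place.
\end{abstract}
\maketitle

\section{Introduction}

We ask how much regularity a weak solution of a symmetric nonlocal equation inherits from the kernel. The second order theory is the natural point of comparison. Let $u\in H^1(B_2)$ solve
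\[
\operatorname{div}(A(x)\n u)=0\qquad\text{in }B_2\subset\R^N,
\]
with $A$ uniformly elliptic. If $A\in C^\g$ for a noninteger $\g>0$, then $u\in C^{1+\g}_{loc}$, see \cite{GT}. Dini continuous coefficients give $u\in C^1$, whereas continuous ones need not give a bounded gradient \cite{JMV}.

For operators of order $2s$, the question was raised by Bass \cite[Section 7.7]{Bass}, and a Schauder theory was built by Fall \cite{Fall}. It was extended by Kuusi, Nowak and Sire \cite{KNS} and by Fern\'andez-Real and Ros-Oton \cite{FR}. For $2s=1$, the estimates of \cite[Theorem 1.4]{Fall} and \cite[Theorem 1.4]{FR} lose an arbitrarily small power. Our purpose is to find the exact answer, for every $s$ and every modulus of the coefficients, in a larger class of kernels.

Let $s\in(0,1)$, $N\ge1$ and $\mu:=\min(1,2s)$. A \emph{kernel} is a measurable family $(\nu_x)_{x\in\R^N}$ of signed Radon measures on $\R^N\setminus\{0\}$. We identify it with the image $K(dx,dy)$ of $\nu_x(dz)dx$ under $(x,z)\mapsto(x,x+z)$. We always assume that, for some $\kappa>0$,
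\begin{equation}\label{K12}
\begin{aligned}
(i)\ &K\text{ is invariant under }(x,y)\mapsto(y,x),\\
(ii)\ &|\nu_x|(\{|z|\ge r\})\le\kappa^{-1}r^{-2s}\quad\text{for all }x\in\R^N,\ r>0.
\end{aligned}
\end{equation}
The associated operator is
\[
\langle\cL_Ku,\vp\rangle:=\frac12\iint(u(x)-u(y))(\vp(x)-\vp(y))\,K(dx,dy).
\]
A \emph{weak solution} of
\begin{equation}\label{eq}
\cL_Ku+Vu=f\qquad\text{in }B_2
\end{equation}
is a Borel function $u$ on $\R^N$ such that $u\in H^s(B_2)$, the function $\int_{|z|\ge r}|u(x+z)|\,|\nu_x|(dz)$ is in $L^1_{loc}(B_2)$ for every $r>0$, and \eqref{eq} holds in $\mathcal D'(B_2)$.

Fix a radial $\chi\in C_c^\infty(B_2)$, nonincreasing in $|x|$, with $\chi=1$ on $B_1$. Let $S_j$ be the Fourier multiplier $\chi(2^{-j}\xi)$, and let $\D_0=S_0$ and $\D_j=S_j-S_{j-1}$. A \emph{weight} is a positive sequence $(\psi_j)_{j\ge0}$ with $\psi_{j+1}/\psi_j$ bounded above and away from zero. We put
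\[
\|u\|_{\cC^\psi}:=\sup_{j\ge0}\psi_j^{-1}\|\D_ju\|_{L^\infty(\R^N)},\qquad\psi^*_j:=2^{2sj}\psi_j,
\]
and define $\cC^\psi(B_r)$ by restriction. For $\psi_j=2^{-\s j}$ this is the H\"older--Zygmund space $\cC^\s$. It equals $C^\s$ for noninteger $\s>0$, and $L^p\subset\cC^{-N/p}$. A weight is \emph{admissible} if, for some $t>(2s-1)_+$,
\begin{equation}\label{adm}
\psi_k\le C2^{-t(k-j)}\psi_j\qquad\text{for all }k\ge j.
\end{equation}
A \emph{modulus} is a nondecreasing function $\w:(0,\infty)\to(0,\infty)$ with $\w(0+)=0$ such that $\w(r)/r^m$ is nonincreasing for some integer $m$. We identify it with the weight $\w_j:=\w(2^{-j})$.

\begin{definition}\label{def:class}
Let $\w$ be a modulus, $\tau\ge0$ and $\bA:=\{1/2\le|z|\le2\}$. We write $K\in\fK^s(\kappa,\w,\tau)$ if \eqref{K12} holds and
\[
\begin{aligned}
(iii)\ &\int(1-\cos(\xi\cdot z))\,\nu_x(dz)\ge\kappa|\xi|^{2s}-\kappa^{-1}\quad\text{for all }x\in B_2,\ \xi\in\R^N,\\
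(iv)\ &\Big\|x\mapsto\int F(2^iz)\,\nu_x(dz)\Big\|_{\cC^\w(B_2)}\le\kappa^{-1}2^{2si}\|F\|_{C^\tau(\R^N)}
\end{aligned}
\]
for all integers $i\ge1$ and all $F\in C^\tau(\R^N)$ supported in $\bA$.
\end{definition}

The basic examples are the \emph{scalar kernels of class $\w$}. These are the kernels $a(x,y)|x-y|^{-N-2s}dxdy$, where $a$ is continuous and symmetric, $1/2\le a\le3/2$, and the $m$-th order differences of $a$ with step $h\in\R^{2N}$ are bounded by $C\w(|h|)$. Here $m$ is the least integer allowed in the definition of a modulus. For concave $\w$ this says that $a$ has modulus of continuity $C\w$. For $\w=r^\g$ with $\g\notin\mathbb N$ it says that $a\in C^\g(\R^{2N})$.

Up to shrinking the ball, the case $\tau=0$ contains the H\"older classes of kernels in \cite{Fall,KNS,FR}. A larger $\tau$ gives a weaker hypothesis. For instance, let $\nu\ge0$ be an even measure satisfying $(ii)$, and transport the corresponding translation invariant kernel by a bi-Lipschitz map $\Phi$ with $D\Phi\in C^\g(\R^N)$, $\g<1$. The functions in $(iv)$ become
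\[
|\det D\Phi(y)|^{-1}\int F\big(2^i(\Phi(y+z)-\Phi(y))\big)\,\nu(dz),\qquad y=\Phi^{-1}(x),
\]
so $(iv)$ holds with $\w=r^\g$ and $\tau=1$. Thus our class contains sums of one-dimensional fractional Laplacians along $N$ transversal families of curves. For these, $x\mapsto\nu_x$ is in general discontinuous in total variation.

Long jumps of a rough kernel carry singularities of $u$ from far away, see \cite{Serra}. We therefore count them as data. For $\rho\in\{2^{-4},2^{-5},\dots\}$, let $\cL^\rho_K$ be the operator with kernel $\chi(z/\rho)\nu_x(dz)$, and let
\[
T_\rho u(x):=\int u(x+z)(1-\chi(z/\rho))\,\nu_x(dz).
\]
Then \eqref{eq} reads $\cL_K^\rho u+(V+T_\rho1)u=f+T_\rho u$.

\begin{definition}\label{def:S}
Let $\psi$ be admissible. We say that $K$ \emph{satisfies the Schauder estimate in $\cC^\psi$} if the following holds for every $p\in[2,\infty]$ with $p>N/\mu$ and every sufficiently small $\rho$. Whenever $V\in L^p(B_2)$, $u$ is a weak solution of \eqref{eq}, and both $V+T_\rho1$ and $f+T_\rho u$ lie in $\cC^{\psi^*}(B_{3/2})$, we have $u\in\cC^\psi(B_1)$ and
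\begin{equation}\label{S}
\|u\|_{\cC^\psi(B_1)}\le C\big(\|u\|_{L^2(B_2)}+\|f+T_\rho u\|_{\cC^{\psi^*}(B_{3/2})}\big).
\end{equation}
\end{definition}

In our results, $C$ depends only on $N,s,\kappa,\tau,\w,\psi,p,\rho$ and the above norms of $V$ and $V+T_\rho1$. In Theorem \ref{th:drift} it also depends on the norm of the drift. The requirement $p\ge2$ matters only for $N=1$.

The usual tail assumptions are special cases of this formulation. The function $T_\rho1$ is bounded. So is $T_\rho u$ in $B_2$ if $u$ is bounded, or if $|K|\le C|x-y|^{-N-2s}$ and $(1+|y|)^{-N-2s}u\in L^1$. This is all that is needed in $\cC^\s$ for $\s\le2s$. For $\s>2s$ and bounded $u$, it suffices that the measure $(1-\chi((y-x)/\rho))K(x,dy)$ be of class $C^{\s-2s}$ in $x$, in total variation.

We begin with H\"older coefficients.

\begin{theorem}\label{th:Holder}
Let $s\in(0,1)$, $\g>0$, $0\le\tau<2s+\g$ and $K\in\fK^s(\kappa,r^\g,\tau)$.
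\begin{itemize}
\item[$(i)$] If $2s\ne1$, then $K$ satisfies the Schauder estimate in $\cC^\s$ for
\[
(2s-1)_+<\s\le\min(1,2s)+\g.
\]
\item[$(ii)$] If $2s=1$, then $K$ satisfies it in $\cC^\s$ for $0<\s<1+\g$, and in $\cC^\psi$ for $\psi_j=(1+j)2^{-(1+\g)j}$.
\end{itemize}
\end{theorem}

For $2s=1$ and $\g<1$, the last assertion says that $\n u$ has modulus of continuity $r^\g\log(1/r)$. None of the upper endpoints can be improved, and the logarithm cannot be removed. To state this for any modulus $\w$, put
\begin{equation}\label{Omega}
\Omega_j:=\begin{cases}2^{-j}\w_j&\text{if }2s>1,\\ (1+j)2^{-j}\w_j&\text{if }2s=1,\\ 2^{-2sj}\w_j&\text{if }2s<1.\end{cases}
\end{equation}

\begin{theorem}\label{th:sharp}
For all $N\ge1$, $s\in(0,1)$ and every modulus $\w$, there are a scalar kernel $K$ of class $\w$ and a bounded weak solution of $\cL_Ku=0$ in $B_2$ with the following properties.
\begin{itemize}
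\item[$(i)$] If $u\in\cC^\psi(B_r)$ for some $r>0$ and some admissible $\psi$, then $\Omega_j\le C\psi_j$ for all $j$.
\item[$(ii)$] If $\sum_j2^j\Omega_j=\infty$, then $u$ is not Lipschitz in any neighborhood of $0$.
\end{itemize}
\end{theorem}

In particular, the estimates for $2s=1$ in \cite[Theorem 1.4$(iv)$]{Fall} and \cite[Theorem 1.4]{FR} do not extend to $C^{1+\g}$ regularity of weak solutions.

The closest earlier result is \cite[Theorem 1.4]{FR}. It has the exponent of Theorem \ref{th:Holder}$(i)$, for $\g\le1$ and $\s\notin\{1,2s\}$, and the exponent $1+\g-\e$ for $2s=1$. It is an a priori estimate for solutions already in $C^\s_{loc}$. Its kernels are nonnegative, H\"older continuous in total variation, and assumed to be almost even. Theorem \ref{th:Holder} needs none of these hypotheses. The idea of testing kernels against H\"older functions is taken from the nondivergence form results of \cite{FR}.

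For weak solutions and kernels bounded by $C|x-y|^{-N-2s}$, the estimates with $2s\neq1$ go back to \cite{Fall}, under regularity assumptions in polar coordinates. In \cite{KNS}, $C^\s$ regularity is proved for $2s>1$ and $\s<\min(2s,1+\g)$, for kernels comparable to $|x-y|^{-N-2s}$. The authors ask whether their results survive under integral continuity conditions or for degenerate kernels. Theorem \ref{th:Holder} answers this for their H\"older estimate of the gradient. For Sobolev estimates we refer to \cite{FMSY,Nowak}.

\subsection{Arbitrary moduli}
For $0\le k\le j$ let
\[
w_{jk}=w_{kj}:=2^k\sum_{i=k}^j2^{(2s-1)i},\qquad h_{jk}:=2^{-2sj}\w_jw_{jk},\qquad(\cH\psi)_j:=\sum_{k<j}h_{jk}\psi_k.
\]
Note that $h_{j0}\asymp\Omega_j$, where $\asymp$ means that the ratio is bounded above and away from zero. The Volterra operator $\cH$ decides which Schauder estimates are true.

\begin{theorem}\label{th:iff}
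Let $s\in(0,1)$, let $\w$ be a modulus and let $\psi$ be admissible. The following are equivalent.
\begin{itemize}
\item[$(S)$] For every scalar kernel $K$ of class $\w$, every bounded weak solution of $\cL_Ku=f$ in $B_2$ with $f\in\cC^{\psi^*}(B_2)$ belongs to $\cC^\psi(B_1)$.
\item[$(V)$] For every $\e>0$ there is a sequence $\tilde\psi\asymp\psi$ with $(\cH\tilde\psi)_j\le\e\tilde\psi_j$ for all large $j$.
\end{itemize}
If they hold, every $K\in\fK^s(\kappa,\w,\tau)$ with $\tau<2s$ satisfies the Schauder estimate in $\cC^\psi$.
\end{theorem}

\begin{corollary}\label{cor:Dini}
The bounded weak solutions of $\cL_Ku=0$ in $B_2$ belong to $C^1(B_1)$ for all scalar kernels of class $\w$ if and only if
\begin{equation}\label{Dini}
\int_0^1\w(r)\,\ell_s(r)\,\frac{dr}r<\infty,\qquad\text{where }\ \ell_s(r)=\begin{cases}1&\text{if }2s>1,\\ \log(1/r)&\text{if }2s=1,\\ r^{2s-1}&\text{if }2s<1.\end{cases}
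\end{equation}
The same is true with Lipschitz in place of $C^1$. Under \eqref{Dini}, every $K\in\fK^s(\kappa,\w,\tau)$ with $\tau<2s$ satisfies the Schauder estimate in $\cC^\psi\subset C^1$ for all admissible $\psi\ge\Omega$ with $\sum_j2^j\psi_j<\infty$.
\end{corollary}

For $2s>1$ and kernels comparable to $|x-y|^{-N-2s}$, continuity of the gradient under a Dini condition is due to De Filippis, Mingione and Nowak \cite{DMN}, who also treat systems.

\subsection{Kernels with the full gain of regularity}
For $2s\ge1$, some kernels with $C^\g$ coefficients do give $C^{2s+\g}$ solutions. A sufficient condition on the odd part of the kernel is given in \cite[Theorem 1.10]{Fall}. The exact condition involves only the action of the operator on linear functions, much as in the $T(1)$ theorem of David and Journ\'e \cite{DJ}. Define the \emph{drift} of $K$ as the vector valued distribution
\[
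\langle b_K,\vp\rangle:=\frac12\iint z\,(\vp(x+z)-\vp(x))\,\chi(2z)\,\nu_x(dz)\,dx.
\]

\begin{theorem}\label{th:drift}
Let $2s\ge1$, $\g>0$, $0\le\tau<2s+\g$, $K\in\fK^s(\kappa,r^\g,\tau)$ and $1<\s\le2s+\g$.
\begin{itemize}
\item[$(i)$] If $b_K\in\cC^{\s-2s}(B_2)$, then $K$ satisfies the Schauder estimate in $\cC^\s$.
\item[$(ii)$] Conversely, suppose that for some $\rho$ every $u\in H^s(\R^N)$ with $\cL_K^\rho u\in\cC^{\s-2s}(B_{3/2})$ belongs to $\cC^\s(B_1)$. Then $b_K\in\cC^{\s-2s}(B_{1/2})$.
\end{itemize}
\end{theorem}

We do not treat $\s\le(2s-1)_+$, we do not follow the constants as $s\to1$, and we make no claim that the bounds on $\tau$ are optimal.

In place of the blow-up method of \cite{Fall}, we estimate the blocks $\D_j\cL_K\D_k$, in the spirit of Bony's paradifferential calculus \cite{BCD}. For Littlewood--Paley methods in nonlocal equations in nondivergence form, see \cite{HWW,DJK}. The blocks with $k\gg j$ need no regularity of $K$. Those with $k\approx j$ are inverted by Wiener's lemma. Those with $k\ll j$ produce the matrix $h_{jk}$, and the symmetry of $K$ controls the drift. In the counterexamples we prescribe the solution and then compute the kernel, as is done for local equations in \cite{JMV}.

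Section \ref{s:prelim} fixes notation and collects the basic bounds. The block estimates are in Section \ref{s:apriori}, and Section \ref{s:Schauder} turns them into local regularity. Section \ref{s:examples} constructs the counterexamples. The theorems are deduced in Section \ref{s:proofs}.

\section{Notations and preliminary results}\label{s:prelim}

\subsection{Notations}
Function spaces are on $\R^N$ unless a domain is shown, and $\|\cdot\|_q$ is the $L^q$ norm. Let $\vt(z):=\chi(z)-\chi(2z)\ge0$, which is supported in $\bA$. For $i\in\Z$, let $K_i$ be the kernel $\vt(2^iz)\nu_x(dz)$. By symmetry,
\[
\cL_{K_i}v(x)=\int(v(x)-v(x+z))\vt(2^iz)\,\nu_x(dz).
\]
Similarly $b_K=\sum_{i\ge1}b_i$, where $b_i(x):=-\int z\,\vt(2^iz)\,\nu_x(dz)$ satisfies
\begin{equation}\label{bi}
\int b_i\vp\,dx=\frac12\iint z\,(\vp(x+z)-\vp(x))\vt(2^iz)\,\nu_x(dz)\,dx.
\end{equation}

We write $\D_ju=\lambda_j*u$ and $\tD_j:=\sum_{|l-j|\le2}\D_l$, with $\D_l=S_l=0$ for $l<0$. Let $\cB_k$ be the set of bounded functions with spectrum in $\{|\xi|\le2^{k+1}\}$. Comparing spectra gives
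\begin{equation}\label{para}
\D_j(gv)=\D_j(v\,\tD_jg)\qquad\text{for }v\in\cB_{j-3},\ j\ge3.
\end{equation}
We put $\|u\|_{B^t_q}:=\sup_j2^{tj}\|\D_ju\|_q$. We use freely Bernstein's inequalities and the following standard facts, see \cite[Chapter 2]{BCD}.
\begin{itemize}
\item Multiplication by $\eta\in C_c^\infty$ is bounded on $\cC^\psi$, on $B^t_q$, and from $\cC^t$ to $B^t_q$.
\item For $0<t<1$, $\|u\|_{B^t_2}\asymp\|u\|_2+\sup_{|h|\le1}|h|^{-t}\|\delta_hu\|_2$, where $\delta_hu=u(\cdot+h)-u$.
\item A bounded function with $|\delta_h^mu|\le\w(|h|)$ belongs to $\cC^\w$.
\item If $g\in\cC^{-M}$ for some $M$, then $g\in\cC^\beta_{loc}(B_r)$ if and only if $\D_jg=O(2^{-\beta j})$ locally uniformly in $B_r$.
\end{itemize}

\subsection{Preliminary results}
The interval $I:=((2s-1)_+,\mu)$ is symmetric about $s$. For $t\in I$ there is $c>0$ such that
\begin{equation}\label{w}
2^{-2sj}w_{jk}\le C2^{t(k-j)-c|k-j|}\quad\text{for all }j,k,\qquad\text{and so}\qquad\sum_{k<j}h_{jk}2^{-tk}\le C\w_j2^{-tj}.
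\end{equation}
Indeed, for $k\le i\le j$ we have $2^{k+(2s-1)i}=2^{tk+(2s-t)j}\,2^{-(1-t)(i-k)-(2s-t)(j-i)}$. The case $k>j$ follows on replacing $t$ by $2s-t$.

\begin{lemma}\label{lem:crude}
Assume \eqref{K12}. Let $1\le q\le\infty$, $v\in L^q\cap\cB_k$ and $\eta\in C_c^\infty$. Then
\begin{gather}
\|\D_j\cL_{K_i}v\|_q\le C2^{2si}\min(1,2^{k-i})\min(1,2^{j-i})\|v\|_q,\label{crude0}\\
\|\D_j\cL_Kv\|_q\le Cw_{jk}\|v\|_q,\qquad\|\D_j[\cL_K,\eta]v\|_q\le C_\eta w_{0,\max(j,k)}\|v\|_q.\label{crude}
\end{gather}
Moreover the form $\langle\cL_Ku,\vp\rangle$ converges absolutely and is bounded on $H^s\times H^s$.
\end{lemma}

\begin{proof}
By symmetry, both marginals of $|K_i|$ are at most $C2^{2si}dx$. Hence
\[
\|v(x)-v(y)\|_{L^q(|K_i|)}\le C2^{2si/q}\min(1,2^{k-i})\|v\|_q.
\]
For $i>k$ we have used the mean value theorem and the bound $\|\sup_{|h|\le2^{-k}}|\n v(\cdot+h)|\|_q\le C2^k\|v\|_q$, which follows from $v=S_{k+1}v$. Apply the same estimate to $\vp\in L^{q'}\cap\cB_j$. H\"older's inequality and duality give \eqref{crude0}. Summing over $i\in\Z$ gives
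\[
\iint|v(x)-v(y)|\,|\vp(x)-\vp(y)|\,|K|(dx,dy)\le Cw_{jk}\|v\|_q\|\vp\|_{q'}.
\]
This proves the first bound in \eqref{crude}. Together with \eqref{w} for $t=s$, it also proves the last assertion. Finally,
\[
\langle[\cL_K,\eta]v,\vp\rangle=\frac12\iint(\eta(x)-\eta(y))\big\{(v(y)-v(x))\vp(x)+v(x)(\vp(x)-\vp(y))\big\}K(dx,dy),
\]
and the same argument applies, since $|\eta(x)-\eta(y)|\le C_\eta\min(1,2^{-i})$ on the support of $K_i$.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $(\nu_x)$ satisfy $(ii)$, and $(iv)$ with $\R^N$ in place of $B_2$. Let $i\ge1$, let $H(x,z)$ be bounded, continuous and zero for $z\notin\bA$, and put $g(x):=2^{-2si}\int H(x,2^iz)\,\nu_x(dz)$.
\begin{itemize}
\item[$(a)$] If $M:=\int\|H(x,\cdot)\|_{C^\tau}dx<\infty$ and $\tD_jH(\cdot,z)=H(\cdot,z)$ for all $z$, then $|\int g|\le C\w_jM$.
\item[$(b)$] If $j\ge3$ and $H(\cdot,z)\in\cB_{j-3}$ for all $z$, then $\|\D_jg\|_\infty\le C\w_j\sup_x\|H(x,\cdot)\|_{C^\tau}$.
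\item[$(c)$] $\|g\|_{\cC^\w}\le C\max_{n\le m}\sup_x\|\n_x^nH(x,\cdot)\|_{C^\tau}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde\lambda_j$ be the convolution kernel of $\tD_j$, which is even. In case $(a)$, Fubini's theorem gives
\[
\int g=\int\Big[\int\tilde\lambda_j(y-x)\,2^{-2si}\int H(y,2^iz)\,\nu_x(dz)\,dx\Big]dy.
\]
By $(iv)$ with $F=H(y,\cdot)$, the bracket is at most $C\w_j\|H(y,\cdot)\|_{C^\tau}$. For $(b)$, apply $(a)$ to $\lambda_j(x_0-x)H(x,z)$. For $(c)$, apply $(b)$ to $S_{j-3}H(\cdot,z)$. The remainder is uniformly $O(2^{-mj})=O(\w_j)$, and it is handled by $(ii)$, as are the indices $j<3$.
\end{proof}

We call a kernel \emph{global} if it satisfies Definition \ref{def:class} with $\R^N$ in place of $B_2$ and all the $\nu_x$ are supported in $\{|z|\le2\rho\}$. The next lemma is a variant of \cite[Lemma 6.1]{Fall}. Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{7/4}$.

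\begin{lemma}\label{lem:ext}
Let $K\in\fK^s(\kappa,\w,\tau)$, and let $\bar K$ be given by
\[
\bar\nu_x:=\chi(z/\rho)\big\{\zeta(x)\zeta(x+z)\,\nu_x+(1-\zeta(x)\zeta(x+z))|z|^{-N-2s}dz\big\}.
\]
Then $\bar K$ is global, with a smaller $\kappa$. For $u\in H^s$ we have $\cL_{\bar K}u=\cL_K^\rho u$ in $B_{3/2}$. Moreover $b_{\bar K}-\zeta^2b_K\in\cC^\w$.
\end{lemma}

\begin{proof}
Properties $(i)$, $(ii)$ and the identity in $B_{3/2}$ are clear. Lemma \ref{lem:prod}$(c)$, applied to the families $\zeta(x)\nu_x$ and $|z|^{-N-2s}dz$, gives $(iv)$.

Compare $\bar\nu_x$ with $\zeta(x)^2\nu_x+(1-\zeta(x)^2)|z|^{-N-2s}dz$, which satisfies $(iii)$ for all $x$. The difference is a combination of the same two families, with smooth bounded factors that vanish at $z=0$. These factors are $O(|z|^s)$, so they change the integral in $(iii)$ by $O(|\xi|^s)$. This proves $(iii)$.

The same comparison, Lemma \ref{lem:prod}$(c)$ and the evenness of $|z|^{-N-2s}$ give $\|\bar b_i-\zeta^2b_i\|_{\cC^\w}\le C2^{(2s-2)i}$. This is summable over $i\ge1$.
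\end{proof}

\section{A priori estimates}\label{s:apriori}

In this section and the next, $K$ is global, $\cL=\cL_K=\sum_{i\ge1}\cL_{K_i}$ and $b=b_K$.

\subsection{From low to high frequencies}

\begin{lemma}\label{lem:low}
Let $\tau_1>\max(\tau,2s-1)$, $\eta\in C_c^\infty$, $0\le k\le j-4$, and let $v\in\cB_k$ with $\|v\|_\infty\le1$. Then
\begin{align}
\|\D_j\cL v\|_\infty&\le C\w_j(w_{jk}+2^{\tau_1k}),\label{low1}\\
\|\D_j(\cL v-b\cdot\n v)\|_\infty&\le C\w_j2^{\tau_1k}\qquad\text{if }\tau_1>2s\ge1,\label{low2}\\
\|\D_j([\cL,\eta]v-v\cL\eta)\|_\infty&\le C_\eta\w_j2^{\tau_1k}.\label{low3}
\end{align}
\end{lemma}

\begin{proof}
We first show that, for all $i\ge1$ and $l\ge0$,
\begin{equation}\label{drift}
\|\D_lb_i\|_\infty\le C\w_l2^{(2s-1)i}\min(1,2^{l-i}).
\end{equation}
For $i\le l$ this is $(iv)$. For $i>l$, use \eqref{bi} with $\vp=\lambda_l(x_0-\cdot)$, and apply Lemma \ref{lem:prod}$(a)$ to
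\[
H(x,z)=2^{-i}z\,\vt(z)(\vp(x+2^{-i}z)-\vp(x)).
\]
For this function, $M\le C2^{-i}2^{l-i}$.

Next we apply Lemma \ref{lem:prod}$(b)$. For $i\le k$ take $H=\vt(z)(v(x)-v(x+2^{-i}z))$, whose $C^\tau$ norm in $z$ is at most $C2^{\tau(k-i)}$. For $i>k$ take $H=\vt(z)(v(x)-v(x+2^{-i}z)+2^{-i}z\cdot\n v(x))$, whose norm is at most $C2^{2(k-i)}$. We get
\[
\Big\|\D_j\Big(\cL v-\sum_{i>k}b_i\cdot\n v\Big)\Big\|_\infty\le C\w_j\Big(\sum_{i=1}^k2^{2si+\tau(k-i)}+\sum_{i>k}2^{2si+2(k-i)}\Big)\le C\w_j(2^{2sk}+2^{\tau_1k}).
\]
By \eqref{para} and \eqref{drift},
\[
\|\D_j(b_i\cdot\n v)\|_\infty\le C\w_j2^{k+(2s-1)i}\min(1,2^{j-i}).
\]
The sum over $i>k$ is at most $C\w_jw_{jk}$. Since $2^{2sk}\le w_{jk}$, this proves \eqref{low1}. If $2s\ge1$, the sum over $1\le i\le k$ is at most $C\w_jk2^{2sk}$, which proves \eqref{low2}.

Finally,
\[
v\cL\eta-[\cL,\eta]v=\int(\eta(x)-\eta(x+z))(v(x)-v(x+z))\,\nu_x(dz).
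\]
By $(ii)$ this is bounded by $C\|\eta\|_{C^1}2^{\tau_1k}$. As $\|\eta-S_{j-4}\eta\|_{C^1}\le C_\eta\w_j$, we may replace $\eta$ by $S_{j-4}\eta$. Lemma \ref{lem:prod}$(b)$ then applies to each dyadic piece. The $C^\tau$ norms are at most $C_\eta2^{-i+\tau(k-i)}$ for $i\le k$ and $C_\eta2^{k-2i}$ for $i>k$. Multiplying by $\w_j2^{2si}$ and summing gives \eqref{low3}.
\end{proof}

\subsection{Comparable frequencies}
The next lemma uses no rate of decay of $\w_j$.

\begin{lemma}\label{lem:diag}
There is $C_0=C_0(N,s,\kappa)$ with the following property. For every integer $L\ge1$ and every $\e>0$ there is $J$ such that
\[
\|\D_jv\|_q\le C_02^{-2sj}\|\D_j\cL v\|_q+\e\|v\|_q
\]
for all $j\ge J$, $1\le q\le\infty$ and $v\in L^q\cap\cB_{j+L}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: truncation and scaling.}
Let $R$ be a large integer, $j>2R$ and $K':=\sum_{|i-j|\le R}K_i$. By \eqref{crude0},
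\begin{equation}\label{trunc}
2^{-2sj}\|\D_j(\cL-\cL_{K'})v\|_q\le C(2^{-2sR}+2^{L-(2-2s)R})\|v\|_q.
\end{equation}
Dilate space by the factor $2^j$. Then $v\in\cB_L$, and $\D_j$ becomes the multiplier $\D$ with symbol $\vt$. The operator $2^{-2sj}\cL_{K'}$ becomes an operator $\cL'$ whose measures $\nu'_x$ satisfy \eqref{K12} and are supported in $2^{-R-1}\le|z|\le2^{R+1}$. If $R$ is large, $(ii)$ and $(iii)$ give
\begin{equation}\label{ell}
\int(1-\cos(\xi\cdot z))\,\nu'_x(dz)\ge\kappa/32\qquad\text{for }1/4\le|\xi|\le4.
\end{equation}

\textbf{Step 2: freezing.}
Let $\mathfrak g$ be the standard Gaussian density, and put $\nu^y:=\int\mathfrak g(x-y)\nu'_x\,dx$. For smooth $\Phi(x,z)$ let
\[
[\Phi]:=\sup\big\{(1+|x|)^{N+2}|\n^n\Phi(x,z)|\ :\ n\le\tau+2,\ x\in\R^N,\ |z|\le2^{R+2}\big\}.
\]
We claim that there are $\e_j\to0$, depending on $R$, such that
\begin{equation}\label{freeze}
\Big|\iint\Phi(x-y,z)\,(\nu'_x-\nu^y)(dz)\,dx\Big|\le\e_j[\Phi]\qquad\text{for all }y.
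\end{equation}
The integral equals $\iint\Psi(x-y,z)\nu'_x(dz)dx$, where $\Psi:=\Phi-\mathfrak g(x)\int\Phi(x',z)dx'$. For $l\in\Z$, let $\Psi_l$ be obtained by applying the multiplier $\vt(2^{-l}\xi)$ to $\Psi$ in $x$. In this variable $\Psi$ has integral zero, a finite first moment and an integrable gradient. Therefore $\Psi=\sum_l\Psi_l$ and
\[
\int\|\Psi_l(x,\cdot)\|_{C^\tau(B_{2^{R+2}})}dx\le C_R2^{-|l|}[\Phi].
\]
By $(ii)$, $\Psi_l$ contributes at most $C_R2^{-|l|}[\Phi]$. For $l\ge-j/2$, Lemma \ref{lem:prod}$(a)$ in the original variables improves this by the factor $\w_{j+l}$. Hence \eqref{freeze} holds with $\e_j=C_R(\w(2^{-j/2})+2^{-j/2})$.

\textbf{Step 3: an approximate inverse.}
Put $\fm_y(\xi):=\int(1-\cos(\xi\cdot z))\nu^y(dz)$. As an average, $\nu^y$ satisfies $(ii)$ and \eqref{ell}. Fix $\tilde\vt\in C_c^\infty(\{1/4<|\xi|<4\})$ equal to $1$ on $\bA$, and define
\[
\widehat{G_y}:=\tilde\vt/\fm_y,\qquad Q_y:=\D G_y,\qquad Pg(y):=\int G_y(y-y')g(y')\,dy'.
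\]
The functions $G_y$ and $Q_y$ stay in a bounded subset of the Schwartz class, which depends on $R$ but not on $j$ or $y$. By Lemma \ref{lem:Wiener}, $\|G_y\|_1\le C_1$ with $C_1=C_1(N,s,\kappa)$ independent of $R$.

Apply \eqref{freeze} to $\Phi=\mathfrak g(x+y-y')\n_\xi^n(1-\cos(\xi\cdot z))$. This gives $|\n^n(\fm_y-\fm_{y'})|\le C_{R,n}\e_j(1+|y-y'|)^{N+2}$ on $B_4$. Consequently
\[
|G_y(x)-G_{y'}(x)|\le C_R\,\e_j(1+|y-y'|)^{N+2}(1+|x|)^{-2N-3}.
\]
Thus $\int|G_y(y-y')|\,dy\le C_1+C_R\e_j$. By Schur's test, $\|P\|_{L^q\to L^q}\le C_0:=2C_1$ for large $j$.

We have
\[
P\D\cL'v(y)=\frac12\iint(v(x)-v(x+z))\big(Q_y(y-x)-Q_y(y-x-z)\big)\,\nu'_x(dz)\,dx.
\]
With $\nu^y$ in place of $\nu'_x$, the right hand side equals $\D v(y)$, because $\fm_y\widehat{Q_y}=\vt$. Write $v=v*\phi$, with a Schwartz function $\phi$ depending only on $L$. Then
\[
P\D\cL'v(y)-\D v(y)=\int E(y,y')v(y')\,dy',
\]
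where $E(y,y')$ is the integral in \eqref{freeze} for
\[
\Phi(x,z)=\tfrac12\big(\phi(x+y-y')-\phi(x+z+y-y')\big)\big(Q_y(-x)-Q_y(-x-z)\big).
\]
Here $[\Phi]\le C_{R,L}(1+|y-y'|)^{-N-1}$. It follows that
\[
\|\D v\|_q\le C_0\|\D\cL'v\|_q+C_{R,L}\e_j\|v\|_q.
\]
In view of \eqref{trunc}, we conclude by choosing first $R$ and then $J$.
\end{proof}

\subsection{Consequences}
Fix $t_0\in((2s-1)_+,s)$ and put $d_l:=\min(2^{t_0l},2^{(2s-t_0)l})$ for $l\in\Z$.

\begin{proposition}\label{prop:seq}
For every $\e>0$ there is $J$ such that, for $u\in H^s$, $2\le q\le\infty$ and $j\ge J$, the numbers $\alpha_k:=\|\D_ku\|_q$ satisfy
\begin{align}
\alpha_j&\le C_02^{-2sj}\|\D_j\cL u\|_q+\e\sum_{k\ge0}d_{k-j}\alpha_k,\label{seq1}\\
\alpha_j&\le C_02^{-2sj}\Big(\|\D_j\cL u\|_q+\sum_{k\le j-4}\|\D_j\cL\D_ku\|_q\Big)+\e\sum_{k\ge j-3}d_{k-j}\alpha_k.\label{seq2}
\end{align}
\end{proposition}

\begin{proof}
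By \eqref{crude} and \eqref{w}, there is $L\ge3$ such that $C_02^{-2sj}\|\D_j\cL\D_ku\|_q\le\e d_{k-j}\alpha_k$ for $|k-j|>L$. Apply Lemma \ref{lem:diag}, with $\e\min_{|l|\le L}d_l$ in place of $\e$, to $v=\sum_{k=j-L}^{j+L}\D_ku$ and to $v=\sum_{k=j-3}^{j+L}\D_ku$. In both cases $\D_jv=\D_ju$.
\end{proof}

We shall absorb the sums by the following observation. Let $T=(T_{jk})_{j,k\ge J}$ be a nonnegative matrix, and let $\phi,\phi'$ be positive sequences with $T\phi\le\phi/2$ and $T\phi'\le\phi'/2$. Then
\begin{equation}\label{absorb}
0\le\alpha\le\phi+T\alpha\ \text{ and }\ \alpha=O(\phi')\qquad\Longrightarrow\qquad\alpha\le2\phi.
\end{equation}
Indeed, $\alpha\le\sum_{l<n}T^l\phi+T^n\alpha$, and $T^n\alpha\to0$.

Let $t_0<t_1<t<s$. Use this in \eqref{seq1}, with $\e$ small, $\phi$ a multiple of $2^{-tj}$ and $\phi'_j=2^{-t_1j}$. The terms with $k<J$ are controlled by $\|u\|_q$. We obtain
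\begin{equation}\label{Bq}
\|u\|_{B^t_q}\le C\big(\|\cL u\|_{B_q^{t-2s}}+\|u\|_q\big)\qquad\text{for }u\in H^s\cap B_q^{t_1},\ 2\le q\le\infty.
\end{equation}
Multiplying \eqref{seq1} by $2^{sj}$, with $q=2$, and using Young's inequality in $\ell^2$, we also get
\begin{equation}\label{Hs}
\|u\|_{H^s}\le C\big(\|\cL u\|_{H^{-s}}+\|u\|_2\big)\qquad\text{for }u\in H^s.
\end{equation}

\section{Schauder estimates}\label{s:Schauder}

Let $\psi$ be admissible. We assume in this section that, for some $\tau_1>\max(\tau,2s-1)$ and $\delta>0$,
\begin{equation}\label{H}
2^{-2sj}\w_j2^{\tau_1k}\le Ce_{jk}\quad\text{for }k<j,\qquad\text{where }e_{jk}:=2^{-\delta k}\psi_j/\psi_k.
\end{equation}
We also assume one of the following:
\begin{itemize}
\item[(A)] condition $(V)$ holds;
\item[(B)] $\tau_1>2s\ge1$, $\psi_j=2^{-\s j}$ with $\s\ge1+\delta$, and $b\in\cC^{\s-2s}$.
\end{itemize}
Put $h'_{jk}=h_{jk}$ in case (A) and $h'_{jk}=0$ in case (B). In case (A) we use \eqref{low1}. In case (B) we use \eqref{low2} and the bound $\|\D_j(b\cdot\n v)\|_\infty\le C2^{(2s-\s)j+k}\|v\|_\infty$ for $v\in\cB_k$, which follows from \eqref{para}. Either way, there is $A$ such that
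\begin{equation}\label{block}
2^{-2sj}\|\D_j\cL\D_ku\|_\infty\le A(h'_{jk}+e_{jk})\|\D_ku\|_\infty\qquad\text{for }k\le j-4.
\end{equation}
Moreover $\sum_{k<j}(h'_{jk}+e_{jk})\psi_k\le C\psi_j$. Treating $k\ge j-3$ by \eqref{crude}, \eqref{w} and \eqref{adm}, we find
\begin{equation}\label{bdd}
\|\cL u\|_{\cC^{\psi^*}}\le C\|u\|_{\cC^\psi}\qquad\text{for }u\in H^s\cap\cC^\psi.
\end{equation}

\begin{proposition}\label{prop:loc}
Let $p\in[2,\infty]$ with $p>N/\mu$. There is an integer $n$, depending only on $N,s,p,\psi,\delta$, with the following property. Let $u\in H^s$, $W\in L^p\cap\cC^{\psi^*}$ and $g\in\cC^{\psi^*}$, possibly complex valued, satisfy
\[
\cL u+Wu=g\qquad\text{in }B_{r+n\rho},
\]
where $1\le r\le2$. Then $\|u\|_{\cC^\psi(B_r)}\le C(\|u\|_2+\|g\|_{\cC^{\psi^*}})$.
\end{proposition}

\begin{proof}
Assume $\|u\|_2+\|g\|_{\cC^{\psi^*}}\le1$. Decreasing $\delta$, we can choose
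\[
t_0>(2s-1)_+,\qquad t_1=t_0+\delta,\qquad t=t_0+2\delta
\]
so that $t<s$, $N/p\le2s-t$ and \eqref{adm} holds.

Take cut-off functions $\eta_0,\eta_1,\dots\in C_c^\infty(B_{r+n\rho})$, all equal to $1$ on $B_r$, with $\eta_l=1$ on the $2\rho$-neighborhood of the support of $\eta_{l+1}$. The number of cut-offs used below depends only on $N,s,p,\psi,\delta$, and this determines $n$. Put $u_l:=\eta_lu$. The identity
\begin{equation}\label{loc}
\cL(\eta v)=\eta g-\eta Wv+[\cL,\eta]v\qquad\text{in }\R^N
\end{equation}
holds for $\eta=\eta_{l+1}$ and $v=u_l$. It also holds for $v=u$ and any $\eta\in C_c^\infty(B_{r+n\rho})$.

Let $2\le q\le\infty$. H\"older's and Young's inequalities give
\begin{equation}\label{pot}
\|\D_j(\eta Wv)\|_q\le C2^{jN/p}\|W\|_p\|v\|_q.
\end{equation}
By \eqref{w}, $w_{0l}\le C2^{t_0l}$. Together with \eqref{crude} and $t_0<2s-t$, this yields
\begin{equation}\label{three}
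\|\eta g\|_{B_q^{t-2s}}\le C,\qquad\|\eta Wv\|_{B_q^{t-2s}}\le C\|v\|_q,\qquad\|[\cL,\eta]v\|_{B_q^{t-2s}}\le C\|v\|_{B_q^{t_1}}.
\end{equation}

\textbf{Step 1: a bound in $B^t_2$.}
Choose $\eta_0=\eta^M$, where $0\le\eta\le1$ and the integer $M\ge2$ satisfies $t(1-1/M)\ge t_1$. The map $u\mapsto[\cL,\eta^M]u-M[\cL,\eta](\eta^{M-1}u)$ is the integral operator with kernel
\[
\big\{\eta^M(x)-\eta^M(y)-M\eta^{M-1}(y)(\eta(x)-\eta(y))\big\}K(dx,dy).
\]
This kernel is dominated by $C|x-y|^2|K|$, so the operator is bounded on $L^2$ by Schur's test. The number $X:=\|u_0\|_{B_2^t}$ is finite, since $t<s$. By \eqref{Bq}, \eqref{loc} and \eqref{three},
\[
X\le C\big(1+\|\eta^{M-1}u\|_{B_2^{t_1}}\big).
\]
For $|h|\le1$, H\"older's inequality gives
\[
\|\delta_h(\eta^{M-1}u)\|_2\le\|\eta^M\delta_hu\|_2^{1-1/M}\|\delta_hu\|_2^{1/M}+C|h|\le C(1+X)^{1-1/M}|h|^{t_1}.
\]
Hence $X\le C(1+X)^{1-1/M}$, and so $X\le C$.

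\textbf{Step 2: a bound in $\cC^t$.}
Suppose $\|u_l\|_{B^t_q}\le C$, and let $1/\bar q=(1/q-\delta/N)_+$. By Bernstein's inequality, $u_l$ and $u_{l+1}$ are bounded in $B_{\bar q}^{t_1}$. Then \eqref{Bq}, \eqref{loc} and \eqref{three} give $\|u_{l+1}\|_{B^t_{\bar q}}\le C$. After finitely many steps we reach $q=\infty$.

\textbf{Step 3: from $\cC^t$ to $\cC^\psi$.}
For $0\le\theta\le1$ let $\phi_j^{(\theta)}:=\psi_j^\theta2^{-(1-\theta)tj}$. Choose an integer $M'$ with $(2^{tj}\psi_j)^{1/M'}\ge c2^{-\delta j/2}$ for all $j$. Suppose that $v=u_l$ is bounded in $\cC^{\phi^{(\theta)}}$, where $\theta':=\theta+1/M'\le1$. Put $\phi:=\phi^{(\theta')}$ and $\eta:=\eta_{l+1}$. We show that $u_{l+1}=\eta v$ is bounded in $\cC^\phi$. Starting from $\theta=0$, this finishes the proof in $M'$ steps.

By the choice of $M'$ and by \eqref{adm},
\[
\|\D_kv\|_\infty\le C2^{\delta k/2}\phi_k,\qquad\text{and}\qquad\frac{\psi_j}{\psi_k}\le C\frac{\phi_j}{\phi_k}\le C'2^{-t(j-k)}\quad\text{for }k\le j.
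\]
In particular $\psi\le C\phi$. Also $\|v\|_\infty\le C$, and $\cL\eta\in\cC^{\psi^*}$ by \eqref{bdd}. Split $v=S_{j-4}v+\sum_{k\ge j-3}\D_kv$. From \eqref{para} and \eqref{pot},
\[
\|\D_j(\eta Wv)\|_\infty\le C\psi_j^*+C2^{jN/p}\sum_{k\ge j-3}2^{\delta k/2}\phi_k\le C2^{2sj}\phi_j.
\]
From \eqref{para}, \eqref{low3}, \eqref{H} and \eqref{crude},
\[
\|\D_j[\cL,\eta]v\|_\infty\le C\psi_j^*+C2^{2sj}\sum_{k\le j-4}e_{jk}2^{\delta k/2}\phi_k+C\sum_{k\ge j-3}2^{(t_0+\delta/2)k}\phi_k\le C2^{2sj}\phi_j.
\]
By \eqref{loc}, it follows that $\|\D_j\cL u_{l+1}\|_\infty\le C2^{2sj}\phi_j$.

Let $\alpha_k:=\|\D_ku_{l+1}\|_\infty$. We already know that $\alpha\le C\phi^{(0)}$. By \eqref{seq2} and \eqref{block}, for $j\ge J$,
\[
\alpha_j\le C_J\phi_j+\sum_{k\ge J}T_{jk}\alpha_k,\qquad T_{jk}:=\begin{cases}C_0A(h'_{jk}+e_{jk})&\text{if }k\le j-4,\\ \e d_{k-j}&\text{if }k\ge j-3.\end{cases}
\]
The terms with $k<J$ have been included in $C_J\phi_j$, using $h'_{jk}+e_{jk}\le C\psi_j/\psi_k$.

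We now choose the parameters, in this order. First take $\tilde\psi\asymp\psi$ with $C_0A\sum_{k<j}h'_{jk}\tilde\psi_k\le\tilde\psi_j/6$ for large $j$. In case (A) this is $(V)$, and in case (B) it is trivial. By \eqref{w} and $\w_j\to0$, the same inequality holds for $\phi^{(0)}$. Next take $\e$ so small that $\e\sum_{k\ge j-3}d_{k-j}y_k\le y_j/6$ for both $y=\tilde\psi$ and $y=\phi^{(0)}$. This is possible since $t>t_0$. Finally, both sequences satisfy $\sum_{J\le k<j}e_{jk}y_k\le C2^{-\delta J}y_j$. So for $J$ large,
\[
T\tilde\psi\le\tilde\psi/2\qquad\text{and}\qquad T\phi^{(0)}\le\phi^{(0)}/2.
\]
By H\"older's inequality, $\tilde\phi:=\tilde\psi^{\theta'}(\phi^{(0)})^{1-\theta'}$ also satisfies $T\tilde\phi\le\tilde\phi/2$. Since $\tilde\phi\asymp\phi$, \eqref{absorb} gives $\alpha\le C\phi$.
\end{proof}

\begin{corollary}\label{cor:S}
Let $K\in\fK^s(\kappa,\w,\tau)$, not necessarily global. Assume \eqref{H}, and assume either \textup{(A)}, or \textup{(B)} with $b_K\in\cC^{\s-2s}(B_2)$. Then $K$ satisfies the Schauder estimate in $\cC^\psi$.
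\end{corollary}

\begin{proof}
Let $\bar K$ be as in Lemma \ref{lem:ext}. By \eqref{H} with $k=0$ we have $\cC^\w\subset\cC^{\psi^*}$, so $b_{\bar K}\in\cC^{\s-2s}$ in case (B). Multiply $V+T_\rho1$ and $f+T_\rho u$ by a function in $C_c^\infty(B_{3/2})$ equal to $1$ on $B_{5/4}$, and call the results $W$ and $g$. Then $\zeta u\in H^s$ solves $\cL_{\bar K}(\zeta u)+W\zeta u=g$ in $B_{5/4}$. Since $n$ does not depend on $\rho$, Proposition \ref{prop:loc} gives \eqref{S} as soon as $n\rho\le1/4$.
\end{proof}

\section{Counterexamples}\label{s:examples}

Let $\cL_0$ be the operator on $\R$ with kernel $|x-y|^{-1-2s}$. Fix a nonzero odd function $\phi\in C_c^\infty(\{1<|x|<2\})$ with $\phi\ge0$ on $(0,\infty)$. The fundamental solution of $\cL_0$ is even, and for every $s\in(0,1)$ its derivative on $(0,\infty)$ is $-c_sr^{2s-2}$ with $c_s>0$. Its convolution with $\phi$ is therefore the smooth odd function
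\[
U(x)=c_s\int_1^2\phi(y)\int_{|x-y|}^{x+y}r^{2s-2}\,dr\,dy\qquad(x>0).
\]
It satisfies $\cL_0U=\phi$ and, for $x>0$ and $n\ge0$,
\begin{equation}\label{U}
U(x)\asymp\min(x,x^{2s-2}),\qquad|U^{(n)}(x)|\le C_nx^{-n}U(x).
\end{equation}
Moreover $[U]^2_{H^s}=c\int|\xi|^{-2s}|\hat\phi|^2d\xi<\infty$, because $\hat\phi(0)=0$.

\begin{proposition}\label{prop:ex}
There is $C_*=C_*(s)$ with the following property. Let $A>0$ and $J\ge1$ satisfy $C_*A\w_J\le1/2$. Let $\beta_j\ge0$, with $\beta_0>0$ and $\beta_j=O(2^{-tj})$ for some $t\in I$. Define $c_j$ recursively by $c=\beta+A\cH c$, and put
\[
u(x):=\sum_{j\ge0}c_jU(2^jx_1),\qquad x\in\R^N.
\]
Then $u\in L^\infty\cap H^s_{loc}$, and there is a scalar kernel $K$ of class $\w$ such that
\begin{equation}\label{exeq}
\cL_Ku=c_{N,s}\Big(\sum_{j<J}2^{2sj}c_j\phi(2^jx_1)+\sum_{j\ge J}2^{2sj}\beta_j\phi(2^jx_1)\Big)\qquad\text{in }\R^N.
\end{equation}
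If $u\in\cC^\psi(B_r)$ for some $r>0$ and some admissible $\psi$, then $c_j\le C\psi_j$ for all $j$.
\end{proposition}

\begin{proof}
It suffices to construct the coefficient for $N=1$. In higher dimensions we take $a(x_1,y_1)$, and integration in the other variables produces the constant $c_{N,s}$.

\textbf{Step 1: the solution.}
By \eqref{w}, $\w_j\to0$ and induction, $c_j=O(2^{-tj})$. Since $t>(2s-1)_+\ge s-1/2$, the series for $u$ converges uniformly and in the $H^s$ seminorm. Furthermore
\begin{equation}\label{L0u}
\cL_0u=\sum_j2^{2sj}c_j\phi(2^jx),
\end{equation}
with convergence in $L^1$. All terms of $u$ are nonnegative for $x>0$, so \eqref{U} gives
\begin{equation}\label{symb}
u(x)>0,\qquad|u^{(n)}(x)|\le C_nx^{-n}u(x)\qquad\text{for }x>0.
\end{equation}
The constants in \eqref{symb} and in Steps 2 and 3 do not depend on $A$, $J$ or $\beta$.

\textbf{Step 2: a flux.}
For $y>0$ put
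\[
\pi_j(y):=Z_j^{-1}u(y)y^{-1-2s}(1-\chi(2^jy)),
\]
where $Z_j$ is chosen so that $\int_0^\infty\pi_j=1$. We have
\begin{equation}\label{Z}
\sum_{k<j}w_{jk}c_k\le CZ_j,\qquad u(x)x^{-2s}\le CZ_j\quad\text{for }x\ge2^{-j}.
\end{equation}
For the first bound, integrate the $k$-th term of $u$ over $(2^{1-j},2^{2-k})$, where $U(2^ky)\asymp2^ky$. For the second, integrate over $(2x,4x)$, where $u(y)\asymp u(x)$.

Let $g_j(x):=2^{2sj}(c_j-\beta_j)\phi(2^jx)$. By \eqref{Z}, its amplitude satisfies
\[
0\le2^{2sj}(c_j-\beta_j)=A\w_j\sum_{k<j}w_{jk}c_k\le CA\w_jZ_j.
\]
For $x,y>0$ define
\begin{align*}
F_j(x,y)&:=g_j(x)\pi_j(y)+\pi_j(x)g_j(y)-\pi_j(x)\pi_j(y)\int_0^\infty g_j,\\
D_j(x,y)&:=F_j(x,y)\,\frac{(x+y)^{1+2s}}{u(x)+u(y)}.
\end{align*}
The function $F_j$ is symmetric, $\int_0^\infty F_j(x,y)\,dy=g_j(x)$, and $\sum_j\|F_j\|_{L^1}\le3\sum_j\|g_j\|_{L^1}<\infty$.

\textbf{Step 3: the coefficient.}
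Let $d:=\min(x,y)$. Then $D_j=0$ for $d\le2^{-j}$, and we claim that
\begin{equation}\label{Dj}
|\n^nD_j|\le C_nA\w_j2^{-j}d^{-1-n}.
\end{equation}
On the support of the first term of $F_j$ we have $x\asymp d\asymp2^{-j}$ and $x+y\le3y$. So this term contributes at most $CA\w_j$ to $D_j$, and the second term is its mirror image. If $x\le y$, the third term contributes at most
\[
CA\w_j2^{-j}Z_j^{-1}u(x)x^{-1-2s}\le CA\w_j2^{-j}/x,
\]
by \eqref{Z}. This proves \eqref{Dj} for $n=0$. By \eqref{symb}, each of these bounds persists after any number of applications of $x\partial_x$ and $y\partial_y$. This proves the claim.

Put $D:=\sum_{j\ge J}D_j$. As $\w$ is nondecreasing, \eqref{Dj} gives
\[
|D|\le C_*A\w_J\le\tfrac12,\qquad|\n^nD|\le C_nA\,\w(d)\,d^{-n}.
\]
Define
\[
a(x,y):=\begin{cases}1-D(|x|,|y|)&\text{if }xy<0,\\ 1&\text{otherwise.}\end{cases}
\]
Consider a point at distance $d$ from the axes. If $d\le2m|h|$, the bound for $D$ gives $|\delta_h^ma|\le CA\w(3m|h|)\le CA\w(|h|)$. If $d>2m|h|$, the bound for $\n^mD$ gives $|\delta_h^ma|\le CA|h|^m\w(d)d^{-m}\le CA\w(|h|)$. Thus $a$ defines a scalar kernel $K$ of class $\w$.

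Since $u$ is odd, for $x>0$ we have
\[
\int_\R\frac{(u(x)-u(y))(1-a(x,y))}{|x-y|^{1+2s}}\,dy=\sum_{j\ge J}\int_0^\infty F_j(x,y)\,dy=\sum_{j\ge J}g_j(x).
\]
The first and last expressions are odd in $x$, and the first integrand is in $L^1(\R^2)$. Hence $\cL_Ku=\cL_0u-\sum_{j\ge J}g_j$ weakly. This is \eqref{exeq}.

\textbf{Step 4: the lower bound.}
Suppose $u\in\cC^\psi(B_r)$. Restrict the dyadic blocks of an extension to the $x_1$-axis. On $\R$ this gives $u=u'+\sum_kv_k$, where $v_k\in\cB_k$, $\|v_k\|_\infty\le C\psi_k$, and $u'$ is bounded and vanishes on $(-r,r)$.

Fix $M$ with $\sum_{k\le j}2^{M(k-j)}\psi_k\le C\psi_j$. Since $\phi$ is not a polynomial on $(1,2)$, there is $\vp\in C_c^\infty((1,2))$ with $\int\vp\phi=1$ that annihilates all polynomials of degree less than $M$. Put $\vp_j(x):=2^{(1-2s)j}\vp(2^jx)$. By \eqref{L0u},
\[
c_j=\int u\,\cL_0\vp_j\,dx.
\]
The norm $\|\cL_0\vp_j\|_1$ does not depend on $j$. So the terms $v_k$ with $k>j$ contribute at most $C\sum_{k>j}\psi_k\le C\psi_j$. For $k\le j$, Taylor's formula gives
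\[
\Big|\int\vp_j\,\cL_0v_k\,dx\Big|\le C2^{-(2s+M)j}\|(\cL_0v_k)^{(M)}\|_\infty\le C2^{M(k-j)}\psi_k.
\]
In the same way $u'$ contributes $O(2^{-Mj})$, because $\cL_0u'$ is smooth near $0$. Hence $c_j\le C\psi_j$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

We first record a convenient test for $(V)$.

\begin{lemma}\label{lem:test}
If $h_{jk}\le y_k\psi_j/\psi_k$ for all $k<j$, where $y_k\ge0$ and $\sum_ky_k<\infty$, then $(V)$ holds.
\end{lemma}

\begin{proof}
Let $\Pi_j:=\prod_{k<j}(1+y_k/\e)$ and $\tilde\psi_j:=\Pi_j\psi_j$. Then $\tilde\psi\asymp\psi$, and
\[
(\cH\tilde\psi)_j\le\psi_j\sum_{k<j}y_k\Pi_k=\e\psi_j(\Pi_j-1)\le\e\tilde\psi_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Holder} and Theorem \ref{th:drift}$(i)$]
Choose $\max(\tau,2s)<\tau_1<2s+\g$. Each weight in question is admissible and satisfies $\psi_j/\psi_k\ge2^{-(2s+\g)(j-k)}$ for $k<j$. Hence \eqref{H} holds for $0<\delta\le2s+\g-\tau_1$. Theorem \ref{th:drift}$(i)$ is now case (B) of Corollary \ref{cor:S}.

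For Theorem \ref{th:Holder} we check (A). If $2s\ne1$, then
\[
h_{jk}\le C2^{-\g k}2^{-(\mu+\g)(j-k)}.
\]
If $2s=1$, then
\[
h_{jk}=2^{-\g k}(j-k+1)2^{-(1+\g)(j-k)}.
\]
In all the stated cases, Lemma \ref{lem:test} applies with $y_k=C(1+k)2^{-\g k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Apply Proposition \ref{prop:ex} with $\beta=(1,0,0,\dots)$, $J=1$ and $A$ small. Then $\cL_Ku=0$ for $|x_1|<1$, and $c_j\ge Ah_{j0}\asymp\Omega_j$ for $j\ge1$. This gives $(i)$. Next, $u(0)=0$, and by \eqref{U},
\[
\frac{u(x)}{x_1}\ge C^{-1}\sum_{j\,:\,2^jx_1\le1}2^jc_j\qquad\text{for }x_1>0.
\]
This gives $(ii)$. A dilation by the factor $2$ makes the equation hold in $B_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
Assume $(V)$ and let $\tau<2s$. Then $h_{jk}\le C\psi_j/\psi_k$ for $k<j$. Since $w_{jk}\ge2^{2sk}$, \eqref{H} holds with $\max(\tau,2s-1)<\tau_1<2s$ and $\delta=2s-\tau_1$. Corollary \ref{cor:S} gives the last assertion of the theorem.

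Now let $K$ be a scalar kernel of class $\w$, so that $K\in\fK^s(\kappa,\w,0)$ for some $\kappa$. The function
\[
x\mapsto(1-\chi((y-x)/\rho))\,a(x,y)|x-y|^{-N-2s}
\]
has norm at most $C(1+|y|)^{-N-2s}$ in $\cC^\w(B_2)$. So for bounded $u$, both $T_\rho1$ and $T_\rho u$ belong to $\cC^\w(B_2)\subset\cC^{\psi^*}(B_2)$. This proves $(S)$.

Conversely, assume $(S)$ and let $\e>0$. Apply Proposition \ref{prop:ex} with $A=1/\e$, $\beta=\psi$ and $J$ large. We have $\|\D_l[\phi(2^jx_1)]\|_\infty\le C_M2^{-M(l-j)}$ for $j\le l$ and every $M$. For $j>l$ the same norm is at most $C2^{l-j}$. By \eqref{adm} and $t>2s-1$, the right hand side of \eqref{exeq} therefore belongs to $\cC^{\psi^*}$. By $(S)$, $u\in\cC^\psi(B_1)$, and so $\psi\le c\le C\psi$. Since $\cH c\le\e c$, condition $(V)$ holds with $\tilde\psi=c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Dini}]
Condition \eqref{Dini} is equivalent to $\sum_j2^j\Omega_j<\infty$. Its necessity is Theorem \ref{th:sharp}$(ii)$. For sufficiency, note that $w_{jk}\le C2^kw_{j0}$ for $k\le j$. Hence $h_{jk}\le C2^k\Omega_j\le C2^k\psi_j$, and Lemma \ref{lem:test} applies with $y_k=C2^k\psi_k$. We conclude by Theorem \ref{th:iff}, since $\psi=\Omega$ is itself admissible.
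\end{proof}

\begin{proof}[Proof of Theorem \ref{th:drift}$(ii)$]
Let $\cL=\cL_{\bar K}$ and $b=b_{\bar K}$, with $\bar K$ as in Lemma \ref{lem:ext}. Since $\s-2s\le\g$, it suffices to prove that $b\in\cC^{\s-2s}_{loc}(B_{3/4})$.

We first construct solutions with independent gradients. Let $\mathrm i$ be the imaginary unit. As $\cL$ is real and symmetric, taking imaginary parts gives
\[
\|u\|_2^2\le\|(\cL\pm\mathrm i)u\|_{H^{-s}}\|u\|_{H^s}.
\]
By \eqref{Hs}, the mutually adjoint operators $\cL\pm\mathrm i:H^s\to H^{-s}$ are bounded below. Hence they are isomorphisms.

Fix $\max(1,\g)<\s_1<\s_2<1+\g$. As shown in the proof of Theorem \ref{th:Holder}, case (A) of Section \ref{s:Schauder} applies to both exponents. Let $1\le l\le N$. By \eqref{bdd}, the distribution $g:=(\cL+\mathrm i)(x_l\zeta)$ lies in $H^{-s}\cap\cC^{\s_2-2s}$. So $S_ng\to g$ in $H^{-s}\cap\cC^{\s_1-2s}$. Put $u_n:=(\cL+\mathrm i)^{-1}S_ng$. By Proposition \ref{prop:loc} with $W=\mathrm i$ and $p=\infty$,
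\[
u_n\to x_l\zeta\qquad\text{in }\cC^{\s_1}(B_2)\subset C^1(B_2).
\]
Take $u^l:=\operatorname{Re}u_n$ with $n$ large. Then the matrix $(\n u^1,\dots,\n u^N)$ is within $1/2$ of the identity on $B_1$. Also
\[
\cL u^l=\operatorname{Re}S_ng+\operatorname{Im}u_n\in\cC^{\s-2s}(B_2).
\]
By hypothesis, $u^l\in\cC^\s(B_1)$.

Let $v=\eta u^l\in\cC^\s$, where $\eta\in C_c^\infty(B_1)$ equals $1$ on $B_{7/8}$. Then $\cL v=\cL u^l$ in $B_{3/4}$. Use \eqref{low2} and \eqref{H} for the blocks $\D_kv$ with $k\le j-4$, and \eqref{crude} for the others. We find
\[
\|\D_j\cL v-\D_j(b\cdot\n S_{j-4}v)\|_\infty\le C2^{(2s-\s)j}.
\]
Hence $\D_j(b\cdot\n S_{j-4}v)=O(2^{(2s-\s)j})$ locally uniformly in $B_{3/4}$. By \eqref{para},
\[
\D_j(b\cdot\n S_{j-4}v)(x)-\D_jb(x)\cdot\n v(x)=\int\lambda_j(x-y)\,\tD_jb(y)\cdot\big(\n S_{j-4}v(y)-\n v(x)\big)\,dy.
\]
The last factor is $O((2^{-j}+|x-y|)^\e)$, with $\e:=\frac12\min(\s-1,1)$.

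By \eqref{drift}, $b\in\cC^{-1}(\R^N)$. Suppose that $b\in\cC^\beta_{loc}(B_{3/4})$ for some $\beta$. Then the integral above is $O(2^{-(\beta+\e)j})$ locally uniformly in $B_{3/4}$. Doing this for $l=1,\dots,N$ and inverting the matrix of gradients, we obtain $b\in\cC_{loc}^{\min(\beta+\e,\s-2s)}(B_{3/4})$. Finitely many repetitions complete the proof.
\end{proof}

\section{Appendix}

We use Wiener's lemma in the following form, see \cite{Reiter}. If $k\in L^1(\R^N)$ and $\hat k$ has no zero on a compact set $E$, then $\widehat G\hat k=1$ on $E$ for some $G\in L^1(\R^N)$.

\begin{lemma}\label{lem:Wiener}
Let $E=\{1/4\le|\xi|\le4\}$, and let $\tilde\vt$ be smooth and supported in $E$. Let $\nu$ be a signed measure satisfying \eqref{K12}$(ii)$, and suppose that $\fm(\xi):=\int(1-\cos(\xi\cdot z))\nu(dz)\ge\kappa/32$ on $E$. Then the inverse Fourier transform of $\tilde\vt/\fm$ has $L^1$ norm at most $C(N,s,\kappa,\tilde\vt)$.
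\end{lemma}

\begin{proof}
Fix a Schwartz function $\phi$ with $\hat\phi=1$ on $E$, and put
\[
k_\nu(x):=\frac12\int\big(2\phi(x)-\phi(x+z)-\phi(x-z)\big)\,\nu(dz).
\]
Then $\hat k_\nu=\fm$ on $E$, and
\[
\int(1+|x|)^s\big(|k_\nu|+|\n k_\nu|\big)\,dx\le C\int\min(|z|^2,|z|^s)\,|\nu|(dz)\le C.
\]
By the Kolmogorov--Riesz theorem, the set of all such $k_\nu$ has compact closure $\mathcal M$ in $L^1$.

Every $k\in\mathcal M$ satisfies $\hat k\ge\kappa/32$ on $E$, so Wiener's lemma provides a function $G$ for it. If $\|k'-k\|_1\|G\|_1\le1/2$, put
\[
G':=G+G*\sum_{n\ge1}\big(G*(k-k')\big)^{*n}.
\]
Then $\widehat{G'}\,\widehat{k'}=1$ on $E$ and $\|G'\|_1\le2\|G\|_1$. Finitely many such neighborhoods cover $\mathcal M$, so these inverses are uniformly bounded in $L^1$. Convolving them with the inverse Fourier transform of $\tilde\vt$ proves the lemma.
\end{proof}

\end{document}
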